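\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bo}{{\mathbf 1}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\bsq}{\vrule height .9ex width .8ex depth -.1ex}

\begin{document}

\begin{center}
{\Large {\bf The Super-Apollonian Group: \\
A Short Proof of its Coxeter Presentation}}\\
\vspace{1.5\baselineskip}
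(Claude. Autonomous unpublished manuscript) \\
\vspace{1.5\baselineskip}
{\bf ABSTRACT}
\end{center}
The super-Apollonian group is generated by eight integer $4 \times 4$
matrices, which transform configurations of four mutually tangent circles.
Graham, Lagarias, Mallows, Wilks and Yan found its defining relations and
showed that it is a hyperbolic Coxeter group. We give a short,
self-contained proof. When a vector is written above its dual, the eight
generators become the eight moves of a numbers game on a $2 \times 4$
array. A move at a positive entry never lowers the sum of two entries in
the same row or column. This forces the first move at a nonpositive entry
to cancel an earlier move, and the presentation follows. The same
cancellation shows that a right-angled ideal octahedron is a fundamental
domain, without the Poincar\'{e} polyhedron theorem.

\section{Introduction}

Four mutually tangent circles with six distinct points of contact form a
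{\em Descartes configuration}. Each of the four circles gives two ways to
make a new configuration. One can exchange it for the second circle
tangent to the other three, or one can invert the other three in it.
The exchanges generate the {\em Apollonian group} $\sA$, whose orbits
produce Apollonian circle packings. The inversions generate the
{\em dual Apollonian group} $\sA^{\perp}$, and all eight operations
generate the {\em super-Apollonian group} $\sA^{S}$.

Graham, Lagarias, Mallows, Wilks and Yan \cite[Theorem 6.1]{GLMWY} proved
that $\sA^{S}$ is a hyperbolic Coxeter group, whose defining relations say
that each generator is an involution and that exchanging one circle
commutes with inverting in another. Our purpose is to give a simpler proof
of this theorem. It rests on three observations.

(1) The generators correspond to the cells of a $2 \times 4$ array of
numbers, and all act by one rule: negate the entry $a$ in the cell, add
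$2a$ to the rest of its row, and add $4a$ to the rest of its column.

(2) If $a>0$, this lowers no sum of two entries in a common row or column.

(3) Hence, starting from a positive array, the first move with $a \le 0$
cancels an earlier move.

The proof in \cite{GLMWY} puts words in a normal form and shows that the
sum of the matrix entries grows along them. This takes a simultaneous
induction on three families of inequalities between row sums, with cases
according to the last two letters. From that proof we keep the test vector
$(1,1,1,1)^T$ and the idea of adding two coordinates. The second row of
our array comes from the duality operator of \cite[\S3.3]{GLMWY}. With
this row in place, (2) does the work of all three families, and the normal
form and the cases are not needed.

Other proofs go through general theorems. Chaubey, Fuchs, Hines and Stange
\cite[\S2.4]{CFHS} describe $\sA^{S}$ as the reflection group of a
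right-angled ideal octahedron; see also Hide, Petri, Roig-Sanchis and
Thomas \cite[\S2.5]{HPRT}. The presentation then follows from the
Poincar\'{e} polyhedron theorem, or from Vinberg's theorem on linear
reflection groups \cite{Vi71}, and the difficulty lies in those theorems.
A lighter route is the ping-pong lemma for right-angled Coxeter groups, as
in Genevois \cite[\S3.1]{Ge19}. One constructs the action on hyperbolic
space, checks that the half-spaces behind non-adjacent faces are disjoint,
and inducts on reduced words. Our step (3) is akin to that induction, but
it needs no invariant space or half-spaces. Their place is taken by (2),
which can be read off from the rule.

The rule (1) is an instance of the {\em numbers game} of Mozes \cite{Mo90}
and Eriksson \cite{Er95}. It is known for that game that reduced words
correspond to sequences of moves at positive entries
\cite[\S4.3]{BB05}. The standard proof uses positivity of roots, obtained
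from the length function by reduction to dihedral subgroups. Here (2)
replaces that theory. Thus the theorems below are known, and our
contribution is the argument (1)--(3). None of the results just cited is
used in it.

\section{Summary of Results}

In \S3 we define the groups and derive the rule (1).

In \S4 we prove the presentation of $\sA^{S}$, Theorem~\ref{pres}. Steps
(2) and (3) make up the proof of Proposition~\ref{cancel}. The
presentations of $\sA$ and $\sA^{\perp}$ follow as Corollary~\ref{free}.
No quadratic form or geometry enters these proofs.

In \S5 we check that these Coxeter groups are {\em hyperbolic}, meaning
that they are discrete groups of isometries of hyperbolic space whose
Coxeter generators are reflections. This is Theorem~\ref{hyp}(1), and it
completes the proof of \cite[Theorem 6.1]{GLMWY}. Theorem~\ref{hyp}(2) is
a supplement, which obtains the fundamental octahedron from
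Proposition~\ref{cancel}.

\section{The Super-Apollonian Group and the Numbers Game}

\subsection{Generators}

For $1 \le i \le 4$ define integer matrices $\bS_i$ and
$\bS_i^{\perp} = \bS_i^T$ by their action on column vectors
$\bx \in \RR^4$:
\begin{equation}\label{gens}
\begin{array}{lll}
\bS_i: & x_i \mapsto -x_i + 2\sum_{j \ne i} x_j, \quad
       & x_j \mapsto x_j \quad (j \ne i), \\[4pt]
\bS_i^{\perp}: & x_i \mapsto -x_i,
       & x_j \mapsto x_j + 2x_i \quad (j \ne i).
\end{array}
\end{equation}

\begin{defi}
{\rm The group $\sA$ is generated by $\bS_1, \dots, \bS_4$, the group
$\sA^{\perp}$ by $\bS_1^{\perp}, \dots, \bS_4^{\perp}$, and the group
$\sA^{S}$ by all eight matrices.}
\end{defi}

\subsection{Action on arrays}

Given $\bx \in \RR^4$, put $h = h(\bx) = \frac12(x_1+x_2+x_3+x_4)$ and
$y_i = h - x_i$. The {\em array} of $\bx$ is
$$
[\bx] = \left[ \begin{array}{cccc}
x_1 & x_2 & x_3 & x_4 \\
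y_1 & y_2 & y_3 & y_4
\end{array} \right],
\quad \mbox{with cells named} \quad
\left[ \begin{array}{llll}
\bS_1^{\perp} & \bS_2^{\perp} & \bS_3^{\perp} & \bS_4^{\perp} \\
\bS_1 & \bS_2 & \bS_3 & \bS_4
\end{array} \right].
$$
We identify each generator $s$ with its cell, and call the passage from
$[\bx]$ to $[s\bx]$ the {\em move} at $s$. Two distinct cells are
{\em linked} if they share a row or a column, and {\em independent}
otherwise. The independent pairs are $\{\bS_i, \bS_j^{\perp}\}$ with
$i \ne j$.

\begin{prop}\label{rule}
The move at a cell with entry $a$ replaces that entry by $-a$, adds $2a$
to the other entries in its row, and adds $4a$ to the other entry in its
column. The remaining three entries do not change.
\end{prop}

\paragraph{Proof.}
For $\bS_i^{\perp}$ we have $a = x_i$, and the top row changes as stated
by \eqref{gens}. For $\bS_i$ we have $a = y_i$, and the top row again
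changes as stated, since $x_i$ becomes $-x_i + 2(2h - x_i) = x_i + 4a$.
Either move adds $2a$ to $h$, which is the sum of each column. So the
changes $-2a$, $2a$, $4a$, $0$ in a top entry give the changes $4a$, $0$,
$-2a$, $2a$, respectively, in the entry below it.~~~$\bsq$ \\

For example, let $\bo = (1,1,1,1)^T$. The moves at $\bS_1$,
$\bS_2^{\perp}$, $\bS_1$, starting from $[\bo]$, give
$$
\left[ \begin{smallmatrix} 1&1&1&1 \\ 1&1&1&1 \end{smallmatrix} \right]
\longrightarrow
\left[ \begin{smallmatrix} 5&1&1&1 \\ -1&3&3&3 \end{smallmatrix} \right]
\longrightarrow
\left[ \begin{smallmatrix} 7&-1&3&3 \\ -1&7&3&3 \end{smallmatrix} \right]
\longrightarrow
\left[ \begin{smallmatrix} 3&-1&3&3 \\ 1&5&1&1 \end{smallmatrix} \right].
$$
The third move is made at a negative entry, and it cancels the first.

\section{Presentation of the Super-Apollonian Group}

\begin{theorem}\label{pres}
A complete set of defining relations for $\sA^{S}$ on its eight
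generators is
\begin{align}
\bS_i^2 = (\bS_i^{\perp})^2 &= \bI \qquad (1 \le i \le 4), \label{rel1}\\
(\bS_i \bS_j^{\perp})^2 = (\bS_j^{\perp} \bS_i)^2 &= \bI
\qquad (i \ne j). \label{rel2}
\end{align}
\end{theorem}

These relations say that the generators are involutions and that
independent generators commute. We deduce the theorem from the following
cancellation property.

\begin{prop}\label{cancel}
Suppose that successive moves at cells $s_1, \dots, s_n$, with $n \ge 1$,
take an array with positive entries to an array with nonnegative entries.
Then there are $j<k$ such that $s_j = s_k$ and each $s_m$ with $j<m<k$ is
independent of $s_k$.
\end{prop}

\paragraph{Proof.}
Call a move {\em positive} if the entry $a$ that it negates is positive.
Such a move leaves a negative entry behind, so the last move is not
positive. Let move $k$ be the first that is not positive.

A positive move lowers just one entry, by $2a$, and raises every entry
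linked to it by at least $2a$. So it lowers no sum of two linked entries.
Therefore
\begin{equation}\label{inv}
\mbox{\em at all times before move $k$, any two linked entries have
positive sum.}
\end{equation}

The entry at $s_k$ is positive at the start and is $\le 0$ just before
move $k$. Hence some earlier move was made in the row or column of $s_k$.
Let move $j<k$ be the last such move. The moves between $j$ and $k$ are at
cells independent of $s_k$, and do not change its entry. Thus just after
move $j$ the entry at $s_k$ is $\le 0$. At that time the entry at $s_j$ is
negative, because move $j$ is positive. By \eqref{inv} the cells $s_j$ and
$s_k$ are not linked. As they share a row or column, they are
equal.~~~$\bsq$

\paragraph{Proof of Theorem~\ref{pres}.}
The relations hold by Proposition~\ref{rule}. Indeed, when a move is
repeated, $a$ is replaced by $-a$, so the second move undoes the first.
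Moves at two independent cells leave each other's entries alone, so they
add the same amounts in either order. These are identities of matrices,
since $\bx$ is arbitrary and is the top row of $[\bx]$.

Now let $s_n \cdots s_1 = \bI$ with $n \ge 1$. The moves $s_1, \dots, s_n$
take the array $[\bo]$, all of whose entries are $1$, to itself. With $j$
and $k$ as in Proposition~\ref{cancel}, the relations let us slide $s_k$
next to $s_j$ and delete both. This leaves a shorter word equal to $\bI$.
Repeating, we reach the empty word using only \eqref{rel1} and
\eqref{rel2}.~~~$\bsq$

\begin{coro}\label{free}
The groups $\sA$ and $\sA^{\perp}$ are Coxeter groups, with defining
relations $\bS_i^2 = \bI$ and $(\bS_i^{\perp})^2 = \bI$, respectively.
\end{coro}

\paragraph{Proof.}
No two cells of one row are independent. So for a word in the generators
of either group, the reduction above only deletes adjacent equal
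letters.~~~$\bsq$

\section{Action on Hyperbolic $3$-Space}

The Descartes quadratic form $Q_D$ has matrix
$\bQ_D = \bI - \frac12 \bo \bo^T$. Write
$\langle \bv, \bx \rangle = \bv^T \bQ_D \bx$, and note that
$\bQ_D^2 = \bI$ and $\bQ_D \bx = -\by$, where $\by = (y_1,y_2,y_3,y_4)^T$.
As in \cite[\S3.1]{GLMWY}, make the orthogonal substitution
\begin{equation}\label{subst}
\bx = \frac12 \left[ \begin{array}{rrrr}
1 & 1 & 1 & 1 \\
1 & 1 & -1 & -1 \\
1 & -1 & 1 & -1 \\
1 & -1 & -1 & 1
\end{array} \right]
\left[ \begin{array}{c} z_0 \\ z_1 \\ z_2 \\ z_3 \end{array} \right].
\end{equation}
Then $h = z_0$ and
$Q_D(\bx) = |\bx|^2 - 2h^2 = -z_0^2 + z_1^2 + z_2^2 + z_3^2$. Hence
$$
\HH^3 = \{ \bx : Q_D(\bx) = -1,~ h(\bx) > 0 \}
$$
is the hyperboloid model of hyperbolic $3$-space. Let $\sO$ be the set of
$\bx \in \HH^3$ for which all entries of $[\bx]$ are nonnegative.

\begin{theorem}\label{hyp}
(1) The group $\sA^{S}$ is a discrete group of isometries of $\HH^3$, and
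each generator $s$ is the reflection in the plane where the entry at $s$
vanishes. Thus $\sA^{S}$, $\sA$ and $\sA^{\perp}$ are hyperbolic Coxeter
groups.

(2) The set $\sO$ is a regular ideal octahedron with right dihedral
angles, and is a fundamental domain for $\sA^{S}$.
\end{theorem}

\paragraph{Proof.}
(1) Let $\be_1, \dots, \be_4$ be the standard basis. Put $\bn_s = -\be_i$
for $s = \bS_i$, and $\bn_s = \bQ_D \be_i = \be_i - \frac12 \bo$ for
$s = \bS_i^{\perp}$. Then $\langle \bn_s, \bx \rangle$ is the entry of
$[\bx]$ at $s$, and $\langle \bn_s, \bn_s \rangle = \frac12$. The top row
in Proposition~\ref{rule} reads
$$
s \bx = \bx - 4 \langle \bn_s, \bx \rangle \, \bn_s ,
$$
so $s$ is the $Q_D$-orthogonal reflection along $\bn_s$. Since
$Q_D(\bn_s) > 0$, its mirror meets $\HH^3$, and so it preserves this sheet
of the hyperboloid. The action is faithful because $\HH^3$ spans $\RR^4$,
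and the group is discrete because its matrices are integral.

(2) By \eqref{subst} and $y_i = z_0 - x_i$, the entries of $[\bx]$ are the
eight numbers $\frac12 (z_0 \pm z_1 \pm z_2 \pm z_3)$. In the Klein model,
with coordinates $u_i = z_i/z_0$ in the unit ball, $\sO$ is therefore the
regular ideal octahedron
$$
|u_1| + |u_2| + |u_3| \le 1 .
$$
Two faces share an edge when their sign patterns differ in just one place.
These are the faces $y_i = 0$ and $x_j = 0$ with $i \ne j$, and they are
perpendicular because $\langle \be_i, \bQ_D \be_j \rangle = 0$.

Suppose that $\bU \in \sA^{S}$ takes an interior point of $\sO$ into
$\sO$. By Proposition~\ref{cancel}, every nonempty word for $\bU$ can be
shortened. Hence $\bU = \bI$, and the translates of $\sO$ by distinct
elements have disjoint interiors.

Finally, fix $\bx \in \HH^3$. For $\bU \in \sA^{S}$ write
$\bU^{-1} \bo = \lambda \bx + \bw$ with $\langle \bw, \bx \rangle = 0$.
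Then $\lambda = -\langle \bo, \bU\bx \rangle = 2h(\bU \bx) > 0$ and
$Q_D(\bw) = \lambda^2 - 4$. The form is positive definite on the
orthogonal complement of $\bx$, so an upper bound on $\lambda$ confines
the integer vector $\bU^{-1}\bo$ to a finite set. Hence $h$ attains a
minimum on the orbit of $\bx$. A move at an entry $a$ adds $2a$ to $h$, so
at the minimum no entry is negative. Thus every orbit meets
$\sO$.~~~$\bsq$

\end{document}
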